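\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tv}{tv}

\begin{document}

\title[Tensor powers in Lie type]{Simple groups of Lie type and the decomposition of tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tensor product, Markov chain, cutoff, Plancherel measure, fixed point ratio, classical group}


\begin{abstract} Let $H$ be any proper nontrivial subgroup of a finite simple group $G$ of Lie type. We show that the $r$th tensor power of the representation of $G$ on the cosets of $H$ begins to resemble the regular representation when its dimension reaches $|G|$. More precisely, the associated Markov chain on irreducible representations has a total variation cutoff at $t=\log|G|/\log[G:H]$, with a window bounded by a universal constant. For $r\geq t$ its distance to Plancherel measure is $\beta^{r-t+O(1)}$, where $\beta$ is the largest fixed point ratio. For these groups this gives the optimal form of Fulman's bound $|G|^{1/2}\beta^r$. For arbitrary finite groups, we show that the exponent $1/2$ cannot be lowered and that cutoff can fail. \end{abstract}

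\maketitle

\section{Introduction} \label{intro}

By the theorem of Burnside and Brauer, each irreducible representation of a finite group $G$ occurs in some tensor power of any faithful representation. This paper asks how high a power of a permutation representation is needed before the irreducibles occur in the same proportions as in the regular representation.

Write $\Irr(G)$ for the set of irreducible representations of $G$, $\chi^{\rho}$ for the character of $\rho$, and $\pi(\rho)=\dim(\rho)^2/|G|$ for Plancherel measure. Given a subgroup $H$, put
\[ f(g)=\frac{|g^G\cap H|}{|g^G|}=\frac{\Ind_H^G(1)(g)}{[G:H]}, \qquad \beta=\max_{g\neq 1} f(g). \]
Thus $f(g)$ is the proportion of cosets of $H$ fixed by $g$. The relative dimension of the $\rho$-isotypic part of the $r$th tensor power of $\Ind_H^G(1)$ is $J^r(\rho)=\dim(\rho)\langle \chi^{\rho},f^r\rangle$, and we study the total variation distance
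\[ \tv(r)=\frac12\sum_{\rho\in\Irr(G)}|J^r(\rho)-\pi(\rho)|. \]
All implied constants in this paper are universal.

Fulman \cite{F1} realized $J^r$ as the distribution after $r$ steps of a Markov chain which is reversible with respect to $\pi$, so that $\tv(r)$ is nonincreasing. He proved that
\begin{equation} \label{old} 2\tv(r)\leq |G|^{1/2}\beta^r, \end{equation}
and pointed to simple groups $G$, with $H$ maximal, as the case of greatest interest. In Section \ref{lie} we prove the following result, in which $H$ need not be maximal.

\begin{theorem} \label{main1} There is a universal constant $a$ with the following property. Let $G$ be a finite simple group of Lie type, let $H$ be a proper nontrivial subgroup, and let
\[ t=\frac{\log|G|}{\log[G:H]}. \]
\begin{enumerate}
\item If $r\geq t$, then $\beta^{r-t+a}\leq \tv(r)\leq \beta^{r-t-a}$.
\item If $r\leq t$, then $\tv(r)\geq 1-\beta^{(t-r-a)/30}$.
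\end{enumerate} \end{theorem}

For these groups $\beta$ is at most a universal constant $\beta_0<1$. Hence $t+O(1)$ steps are necessary and sufficient, uniformly in the rank, the field and the subgroup. Moreover the best factor that can replace $|G|^{1/2}$ in \eqref{old} is $\beta^{-t+O(1)}$. To see the size of the gain, suppose that $t$ is large, so that $G$ is a classical group of large dimension $n$. It will follow from Proposition \ref{structure} that \eqref{old} gives no information until $r$ is about $nt/4$ or $nt/2$.

The closest earlier results are of two kinds. Sharp rates are known for particular representations. Fulman \cite{F2} proved a cutoff at $n$ steps for $GL(n,q)$ acting on vectors, and Fulman, Larsen and Tiep \cite{FLT} treated the Weil representations of general linear, unitary and symplectic groups. For arbitrary subgroups, the character bounds of Larsen and Tiep \cite{LT} imply that $O(t)$ steps suffice, with an unspecified multiplicative constant. We record this as Proposition \ref{rough} and use it when $t$ is bounded.

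The main point of the proof is that a subgroup of small index in a classical group behaves like the stabilizer of a subspace. We attach to $H$ an integer $k$ for which $[G:H]$ is about $q^{kn}$, and use first cohomology to find an $H$-invariant subspace of dimension $k$ in a suitable module. This bounds all fixed point ratios from above. A count of conjugates inside $H$ then determines $\beta$ with exponentially small relative error, which is precise enough for a second moment argument.

We end the introduction with some remarks. First, several tools are borrowed. The use of a character ratio as a test function is from \cite{F2}. Sums of powers of fixed point ratios were used by Liebeck and Shalev \cite{LS1}, and supports of products of random conjugates appear in \cite{LT}. Estimates related to Proposition \ref{fixed} are in \cite{FM} and \cite{GK}, and Proposition \ref{structure} is a quantitative finite relative of the small index property of Evans \cite{E}. Second, the proof depends on the classification of finite simple groups through \cite{L}. Third, we do not compute $a$. So nothing is gained for groups of bounded rank, where \eqref{old} already requires only boundedly many steps.

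\section{General groups} \label{general}

This section gives the inequalities which reduce Theorem \ref{main1} to group theory, and shows that some hypothesis on $G$ is needed. Let $H$ be a nontrivial subgroup of a finite group $G$. For real $r>0$ put
\[ \Lambda(r)=\sum_{g\neq 1}f(g)^{2r}. \]
Clearly
\begin{equation} \label{decay} \Lambda(r)\leq \beta^{2(r-r_0)}\Lambda(r_0) \qquad (r\geq r_0). \end{equation}
Let $u\neq 1$ satisfy $f(u)=\beta$. Let $u_1,\dots,u_4$ be independent uniformly chosen conjugates of $u$, and put $g_2=u_1u_2^{-1}$ and $g_4=u_1u_2^{-1}u_3u_4^{-1}$.

\begin{lemma} \label{reduce} For every integer $r\geq1$,
\begin{enumerate}
\item $\beta^r\leq 2\tv(r)\leq \Lambda(r)^{1/2}$.
\item $2\tv(r)\geq \beta^{2r}\left(\Lambda(r)\,\PP(g_4=1)\right)^{-1/2}$.
\item $1-\tv(r)\leq 4\beta^{-2r}\left(\EE f(g_2)^r-\beta^{2r}+\PP(g_2=1)\right)$.
\end{enumerate}
Part 3 also holds for $r=0$. \end{lemma}

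\begin{proof} By definition of $J^r$, the function $\rho\mapsto\chi^{\rho}(g)/\dim(\rho)$ has mean $f(g)^r$ under $J^r$. Under $\pi$ its mean is $1$ if $g=1$ and $0$ otherwise. Let $D=J^r/\pi-1$, and take norms with respect to $\pi$. Then $\|D\|_1=2\tv(r)$, and the orthogonality relations give $\|D\|_2^2=\Lambda(r)$.

Let $\psi(\rho)=\chi^{\rho}(u)/\dim(\rho)$, so that $\beta^r=\EE_{\pi}(D\psi)$. Since $|\psi|\leq 1$ and $\|D\|_1\leq\|D\|_2$, part 1 follows. By Schur's lemma,
\[ |\psi(\rho)|^m=\EE\,\chi^{\rho}(g_m)/\dim(\rho) \qquad (m=2,4), \]
and hence $\|\psi\|_m^m=\PP(g_m=1)$. Part 2 now follows from H\"older's inequality,
\[ \beta^r\leq\|D\|_1^{1/2}\|D\|_2^{1/2}\|\psi\|_4. \]
Under $J^r$ the function $\psi$ has mean $\beta^r$ and variance $\EE f(g_2)^r-\beta^{2r}$. Applying Chebyshev's inequality to the event $|\psi|\geq\beta^r/2$ under both measures gives part 3. \end{proof}

\begin{prop} \label{limits}
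\begin{enumerate}
\item There are no constants $C$ and $\alpha<1/2$ such that $\tv(r)\leq C|G|^{\alpha}\beta^r$ for all $G$, $H$ and $r$.
\item There are pairs $H<G$, indexed by $m$ and with $\beta=1/2$, such that $\tv(\lfloor x\sqrt m\rfloor)\to\exp(-x^2/4)$ as $m\to\infty$, for every $x>0$.
\end{enumerate} \end{prop}

\begin{proof} For part 1, let $p>2r$ be prime and let $E$ be the additive group of polynomials over $\FF_p$ of degree at most $2r$. Let $G=E\rtimes\FF_p$, where $\FF_p$ translates the variable, and let $H\leq E$ consist of the polynomials vanishing at $0$. Then $|G|=p^{2r+2}$, $[G:H]=p^2$ and $\beta\leq 2r/p$. The irreducibles of $G$ have dimension at most $p$, so those occurring in the $r$th tensor power have total Plancherel measure at most $p\cdot p^{2r}/|G|=1/p$. Thus $\tv(r)\geq 1-1/p$. Choose $r$ with $(2r+2)\alpha<r$ and let $p\to\infty$.

For part 2, let $E$ be the group of $\FF_2$-valued functions on $\{0,1\}^m$, and let $G$ be its semidirect product with the symmetry group of the cube. Let $H$ consist of the functions supported on a given facet. Then $\beta=1/2$. Splitting $(G/H)^r$ into orbits shows that $J^r$ is the average of the measures $\dim(\rho)\dim(\rho^K)/[G:K]$. Here $K$ is the group of functions supported on the intersection of $r$ independent random facets.

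If two of the facets are opposite, then $K=1$ and the measure is $\pi$. Otherwise it is carried by irreducibles lying over a character of $E$ which is trivial on the functions supported on some face of dimension at least $m-r$. These irreducibles have total Plancherel measure at most $3^m2^{-2^{m-r}}$. So for $r=\lfloor x\sqrt m\rfloor$, the distance $\tv(r)$ is within $o(1)$ of the chance that no two facets are opposite. By the usual birthday estimate this chance tends to $\exp(-x^2/4)$. \end{proof}

\section{Classical groups} \label{classical}

This section treats subgroups of small index in classical groups. We refer to \cite{KL} for background, and assume throughout that $n$ exceeds a suitable universal constant.

Let $F$ be a field of order $q$ and characteristic $p$. Let $V=F^n$ carry either no form (the linear case) or a Hermitian, alternating or quadratic form whose associated sesquilinear form $B$ is nondegenerate. In particular $q$ is a square in the unitary case. Let $I=I(V)$ be the isometry group, $S=S(V)$ its derived subgroup, and $G=S/Z(S)$. Every simple group of Lie type of large rank arises in this way.

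Put $e=1$ in the linear case and $e=2$ otherwise. Put $\theta=1$ in the symplectic case, $\theta=-1$ in the orthogonal case, and $\theta=0$ otherwise. The order formulas give $[I:S]\leq q^2$ and
\begin{equation} \label{order} |I|=\gamma\, q^{n^2/e+\theta n/2}\left(1+O(q^{-n/2})\right), \end{equation}
where $\gamma$ depends only on $q$ and on which of the four cases occurs, and lies between two positive universal constants. Finally put $h=1$ if $V$ is symplectic and $p=2$, and $h=0$ otherwise.

The {\it support} of $g\in S$ is $s(g)=\min_{\lambda\in\overline F}\rank(g-\lambda)$. It depends only on the image of $g$ in $G$. If $s(g)<n/2$, the minimizing $\lambda$ is unique and so lies in $F$. Moreover $\lambda^{-1}g\in I$, since when there is a form the eigenspace is too large to be totally isotropic. We call $\lambda^{-1}g$ the {\it normalization} of $g$. For symplectic and orthogonal groups with $p=2$ it is $g$ itself.

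We next define an $S$-module $M$ with a nondegenerate invariant form, and a fixed vector $z\in M$.
\begin{itemize}
\item In the linear case, $M=V\oplus V^*$ with the natural pairing, and $z=0$. Here vectors are always taken from $V\cup V^*$, and subspaces are always sums of a subspace of $V$ and a subspace of $V^*$.
\item If $h=1$, then $M$ is an orthogonal space of dimension $n+2$ and $z$ is a nonsingular vector. We identify $V$ with $z^{\perp}/Fz$, and $S$ with the stabilizer of $z$ in $\Omega(M)$.
\item In all other cases $M=V$ and $z=0$.
\end{itemize}
Below, $x$ denotes a uniformly chosen element of $S$.

\begin{lemma} \label{witt} Let $v_1,\dots,v_m\in M$ be linearly independent modulo $Fz$, with $m\leq n/10$. Condition on $xv_1,\dots,xv_{m-1}$, and let $X$ be the span of these vectors and $z$.
\begin{enumerate}
\item Any given coset of $Fz$ contains $xv_m$ with probability at most $q^{m+2-n}$.
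\item Let $Y\subseteq M$ have dimension at most $n/10$. In the linear case suppose that $Y$ lies in the summand not containing $v_m$. Then $xv_m\in Y^{\perp}$ with probability at most $(1+q^{-n/4})\,q^{-\dim((X+Y)/X)}$.
\end{enumerate} \end{lemma}

\begin{proof} The inner products of $xv_m$ with $X$ are prescribed. They define an affine subspace $E$ (of $V$ or $V^*$ in the linear case) of dimension at least $n-m+1$. By Witt's lemma, $xv_m$ is uniform on the vectors of $E\setminus X$ having the same norm as $v_m$. There is no norm condition if $M$ is linear or alternating. Witt's lemma applies to $S$ because the vectors involved are orthogonal to a large nondegenerate subspace, on which the determinant, spinor norm or Dickson invariant can be corrected.

Suppose that there is a norm condition, and let $E'$ be an affine subspace of codimension $b\leq n/5+1$. On the direction space of $E'$ the form has a radical of dimension at most $b$. So any nontrivial additive character of the norm has mean of absolute value at most $q^{b-n/2}$ on $E'$, as one sees by squaring. Hence the norm is equidistributed on $E'$ with relative error at most $q^{2-0.3n}$.

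Apply this to $E$ and to $E\cap Y^{\perp}$. The latter is either empty or of codimension $\dim((X+Y)/X)$ in $E$. Since the norm takes at most $q$ values and $|X|\leq q^m$, both parts follow. \end{proof}

When $h=1$ we also apply part 1 to vectors of $V$, by lifting them to $z^{\perp}$.

\begin{prop} \label{fixed} Let $A\subseteq M$ be a subspace containing $z$, with $\dim(A/Fz)=k\leq n/100$. Let $g\in S$ have support $s$. Then
\begin{enumerate}
\item $\PP(gxA=xA)\leq q^{-ks+7k^2}$.
\item $\PP(gxA=xA)\leq(1+q^{-n/5})\,q^{-ks}$ if $s\leq n/100$.
\end{enumerate} \end{prop}

\begin{proof} For part 1, let $v_1,\dots,v_k$ be a basis of $A$ modulo $Fz$. By Lemma \ref{witt}, each value of the tuple $(w_i)=(xv_i)$ has probability at most $q^{k(k+2-n)}$. If $xA$ is $g$-invariant, then $gw_i=y_{i0}z+\sum_l y_{il}w_l$ for one of at most $q^{k(k+1)}$ arrays $y$. The eigenspaces of $g$ on $M$ (on each summand, in the linear case) have dimension at most $n-s+2$. Triangularizing $(y_{il})$ over $\overline F$, we see that these equations have at most $q^{k(n-s+2)}$ solutions. Multiplying the three bounds proves part 1.

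For part 2, replace $g$ by its normalization, which does not change the event. Put $Y=(g-1)M+Fz$ and $Y_0=(g-1)z^{\perp}$. Then $\dim(Y/Fz)\leq 2s+2$, and $Y_0$ (each summand of $Y_0$, in the linear case) has dimension $s$ modulo $Fz$. Also $(g-1)w\in Fz$ if and only if $w\in Y_0^{\perp}$.

Suppose that $xA$ is invariant, and let $i=\dim((xA\cap Y)/Fz)$. Since $g-1$ maps $xA$ into $xA\cap Y$, there are subspaces $A',A''$ of $A$ containing $z$ such that
\[ \dim(A'/Fz)=\dim(A/A'')=i,\qquad xA\cap Y=xA',\qquad xA''\subseteq Y_0^{\perp}. \]
There are at most $q^{2ki}$ pairs $(A',A'')$. Fix one. List a basis of $A'$ modulo $Fz$, followed by $\max(k-2i,0)$ vectors of $A''$ which are independent modulo $A'$, and reveal their images under $x$ in order.

By part 1 of Lemma \ref{witt}, each of the first $i$ images lies in $Y$ with conditional probability at most $q^{2s+k+4-n}\leq q^{-0.9n}$. At a later step we may assume that the span $X$ of $z$ and the earlier images meets $Y$ in $xA'$, since otherwise the event has already failed. By part 2 of the lemma, the next image then lies in $Y_0^{\perp}$ with conditional probability at most $(1+q^{-n/4})q^{i-s}$. As $\max(k-2i,0)(i-s)\leq -ks+i(k+2s)$, we obtain
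\[ \PP(gxA=xA)\leq(1+q^{-n/4})^k\,q^{-ks}\sum_{i\geq0}q^{i(3k+2s-0.9n)}\leq(1+q^{-n/5})\,q^{-ks}. \qedhere \] \end{proof}

\begin{lemma} \label{count}
\begin{enumerate}
\item If $s<n/2$, at most $4q^{2ns/e-s(s-1)/2}$ elements of $G$ have support $s$.
\item At most $q^{-n^2/100}|S|$ elements of $S$ have support at most $0.6n$.
\item Let $u\in S$ have support $s\leq2$, and form $g_2,g_4$ from random conjugates of $u$ as in Section \ref{general}. Then for $m=2,4$ and $0\leq l\leq ms$,
\[ \PP\left(s(g_m)\leq ms-l\right)\leq q^{O(1)-ln/e}. \]
\end{enumerate} \end{lemma}

\begin{proof} For part 1 we count normalizations, that is, elements $g\in I$ with $\rank(g-1)=s$. There are at most $4q^{s(n-s)}$ choices of $Y=(g-1)V$. In the linear case there are at most $q^{ns}$ maps from $V$ to $Y$. Otherwise $\ker(g-1)=Y^{\perp}$, and $g$ is determined by its Wall form \cite{W} on $Y$, given by $\omega((g-1)v,y')=B(v,y')$. Because $g$ preserves $B$, the value $\omega(y,y')$ determines $\omega(y',y)$. So there are at most $q^{s(s+1)/2}$ choices of $\omega$.

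For part 2, such an element $g$ has an eigenspace of dimension at least $0.4n$ over $\overline F$. The minimal polynomial $\varphi$ of the eigenvalue therefore has degree $\nu\leq2$. Put $m=\nu\lfloor n/20\rfloor$. Choose $m/\nu$ vectors of $\ker\varphi(g)$ which are independent over $F[T]/(\varphi)$, and adjoin their images under $g$ if $\nu=2$. This gives at least $\frac14q^{0.4nm}$ independent $m$-tuples on which $g$ acts by a matrix determined by $\varphi$. On the other hand there are at most $q^{nm}$ independent $m$-tuples in $V$, and by Lemma \ref{witt} a random element acts on a given one by this matrix with probability at most $q^{m(m+2-n)}$. So the proportion of such $g$ is at most $\sum_{\varphi}4q^{m(m+2-0.4n)}\leq q^{-n^2/100}$.

For part 3, normalizing $u$ does not change $g_m$. Define
\[ \Delta=2ms-\dim\sum_{i\leq m}(u_i-1)V-\dim\sum_{i\leq m}(u_i-1)V^*. \]
Scott's inequality \cite{Sc} states that if elements $y_i$ of $GL(V)$ have product $1$, then
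\[ \sum_i\rank(y_i-1)\geq\dim\sum_i(y_i-1)V+\dim\sum_i(y_i-1)V^*. \]
Applied to the factors of $g_m$ together with $g_m^{-1}$, it gives $s(g_m)=\rank(g_m-1)\geq ms-\Delta$.

Now reveal bases of the spaces $(u_i-1)V$, and in the linear case of the $(u_i-1)V^*$, one vector at a time. By Lemma \ref{witt}, each vector lies in the span of its predecessors with conditional probability at most $q^{O(1)-n}$. Since $\Delta$ is $e$ times the number of vectors which do so, $\PP(\Delta\geq l)\leq q^{O(1)-ln/e}$. \end{proof}

To pass from subspace stabilizers to arbitrary subgroups we use the following known facts.

\begin{itemize}
\item[(A)] (\cite{LaS}) There is a universal $\delta>0$ such that every nontrivial irreducible character of a simple group $G$ of Lie type and rank $\ell$ has degree at least $|G|^{\delta/\ell}$. The same lower bound therefore holds for the index of a proper subgroup.
\item[(B)] An irreducible subgroup of $I$ of order at least $|I|^{2/3}$ contains $S$, unless $h=1$ and it preserves a quadratic form polarizing to $B$. Indeed, by Aschbacher's theorem \cite{A}, an irreducible subgroup not containing $S$ either lies in a member of one of the classes $\mathcal C_2,\dots,\mathcal C_8$ or belongs to the almost simple class $\mathcal S$. With the stated exception, the former have order at most $|I|^{1/2+o(1)}$ (\cite{KL}, Chapter 4). The latter have order at most $\max(q^{3n},(n+2)!)$ modulo scalars \cite{L}.
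\item[(C)] (\cite{JP}) $\dim_F H^1(S,V)=h$.
\end{itemize}
We also use that $V$ is irreducible as an $\FF_pS$-module, with endomorphism ring $F$, and that in the linear case $V$ and $V^*$ are not isomorphic as $\FF_pS$-modules. Subgroups of $G$ will be identified with their preimages in $S$, which does not affect $f$.

\begin{prop} \label{structure} There is a universal $\epsilon>0$ with the following property. For each proper subgroup $H$ of $G$ of index at most $q^{\epsilon n^2}$, there is an integer $k$ with $1\leq k\leq2\epsilon n$ such that
\begin{enumerate}
\item $[G:H]=q^{kn+O(k^2)}$.
\item $H$ preserves a subspace $A\subseteq M$ containing $z$, with $\dim(A/Fz)=k$.
\item $\beta$ is attained at an element of support $s\in\{1,2\}$, and
\[ \beta=\left(1+O(q^{-n/5})\right)q^{-ks}. \]
\end{enumerate}
The same holds with any smaller positive value of $\epsilon$. \end{prop}

\begin{proof} Write $[G:H]=q^{\kappa n}$. Then $\kappa\leq\epsilon n$, and by (A) $\kappa$ is bounded below by a positive constant.

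{\it Step 1: a large composition factor.} Suppose that $H$ preserves a subspace of $V$ or $V^*$ of dimension $m\leq n/2$. Choose $\lceil m/10\rceil$ independent vectors in it. By Lemma \ref{witt}, $x$ sends each in turn into the subspace with conditional probability at most $q^{-n/3}$. Hence $m\leq30\kappa$. So every invariant subspace of $V$ has dimension or codimension at most $30\kappa$, and $V$ has a composition factor $W=W_2/W_1$ of dimension $n-d$, where $d\leq60\kappa$.

If there is a form, let $U$ be maximal among invariant subspaces with $U\subseteq U^{\perp}$. Every invariant subspace of $U^{\perp}/U$ is nondegenerate, so $U^{\perp}/U$ is an orthogonal sum of irreducible modules. One of them is $W$, because $\dim W>n/2$. Thus we may take $W_1=U$, and $B$ induces a nondegenerate form on $W$.

The kernel of the action of $H$ on $W$ has order at most $q^{2dn}$. For small $\epsilon$ the image $\bar H$ therefore has order at least $q^{0.9n^2/e}$. Apply (B) to $W$ with its induced form, and in the exceptional case apply it again with the quadratic form. This gives a classical group $\bar S=S(W)$ with $\bar S\leq\bar H\leq I(W)$. It is of the same kind as $S$, except that symplectic and orthogonal may be interchanged when $p=2$. In all cases its parameters satisfy $(\theta-\bar\theta)/2=h-\bar h$.

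{\it Step 2: the index.} Let $N_1$ consist of the elements of $H$ which act on $W$ through $\bar S$ and trivially on the other composition factors. It is normal in $H$, of index at most $q^{d^2+2}$. Since $\bar S$ is quasisimple and far larger than this index, $N_1$ maps onto $\bar S$.

The kernel $P_1$ is a group of block unitriangular matrices, with one diagonal block of size $n-d$ and $d$ of size $1$. Clear the blocks above the diagonal one at a time, in order of distance from the diagonal. This gives an $N_1$-normal series of $P_1$ with $d$ factors embedding equivariantly in $W$ or $W^*$, and at most $d^2$ factors embedding in the trivial module $F$. A factor of the first sort is either zero or all of $W$ or $W^*$. Let $j\leq d$ be the number of nonzero ones, and define
\[ k=2d/e+h-\bar h-j. \]
Then $|H|=|\bar S|\,q^{jn+O(d^2+1)}$, and \eqref{order} gives $\kappa n=kn+O(\kappa^2)$. For small $\epsilon$ it follows that $\kappa/2\leq k\leq2\kappa$. This proves part 1 and the bounds on $k$.

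{\it Step 3: the invariant subspace.} Let $N$ be the subgroup generated by the $p'$-elements of $N_1$. It is normal in $H$, maps onto $\bar S$, and has no nontrivial $p$-group as a quotient. The kernel $P=N\cap P_1$ contains $[P_1,N]$. So the induced series of $P$ has the same $j$ factors $W$ or $W^*$, and its other factors are central. The inflation-restriction sequence
\[ 0\to H^1(\bar S,W)\to H^1(N,W)\to\Hom_N(P,W) \]
and (C) give $\dim H^1(N,W)\leq\bar h+j$. In the linear case they give $\dim H^1(N,W)+\dim H^1(N,W^*)\leq j$.

Let $X$ be an $FN$-module with one composition factor $X_2/X_1\cong W$ and $d'$ trivial ones. Any module with only trivial composition factors is trivial, since $N$ acts on it through a $p$-group. In particular $X/X_2$ is trivial, so the fixed space of $X/X_1$ has dimension at least $\dim(X/X_2)-\dim H^1(N,W)$. Its preimage in $X$ is fixed for the same reason. Therefore
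\[ \dim X^N\geq d'-\dim H^1(N,W). \]
Apply this to $V$ and $V^*$ in the linear case, and otherwise to $M$, for which $d'=d+2h$. The $H$-invariant subspace $A=M^N$ then satisfies $k\leq k'\leq2d+1$, where $k'=\dim(A/Fz)$.

{\it Step 4: counting conjugates.} Let $u$ be the normalization of an element of $H$, and let $\bar u$ be its action on $W$. Suppose that $\rank(u-1)=\rank(\bar u-1)=s\leq2$, and that $u$ is semisimple or a transvection. We claim that
\begin{equation} \label{lower} f(u)\geq\left(1-O(q^{-n/5})\right)q^{-ks}. \end{equation}
The equality of ranks forces $u$ to act trivially on the other composition factors of $V$. So $u$ preserves the series of $P$, and its fixed space has index $q^s$ in each of the $j$ large factors. Hence $|u^P|\geq q^{js}$ and $|u^N|\geq q^{js}|\bar u^{\bar S}|$. Also $\bar u^{\bar S}=\bar u^{I(W)}$, because the centralizer of $\bar u$ maps onto $I(W)/\bar S$. Since $f(u)\geq|u^N|/|u^I|$, it is enough to show that
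\begin{equation} \label{ratio} |u^I|/|\bar u^{I(W)}|=\left(1+O(q^{-n/5})\right)q^{s(2d/e+h-\bar h)}. \end{equation}

Suppose that $u$ is semisimple, and put $Y=(u-1)V$. The centralizer of $u$ in $I$ is $C_{I(Y)}(u)\times I(V^u)$, and likewise for $\bar u$. The space $Y$ maps isomorphically onto $(\bar u-1)W$, respecting $u$ and $B$, so the first factors of the two centralizers agree. This remains true when a quadratic form is involved and $p=2$. Indeed two $u$-invariant quadratic forms on $Y$ polarizing to $B$ differ by the square of an invariant linear functional, and so coincide. Now \eqref{ratio} follows from \eqref{order}.

For transvections, \eqref{ratio} is read off from the class sizes. With $q_0=q^{1/2}$ these are
\[ \frac{(q^n-1)(q^{n-1}-1)}{q-1}\quad\mbox{and}\quad\frac{(q_0^n-(-1)^n)(q_0^{n-1}+(-1)^{n})}{q_0+1} \]
in the linear and unitary cases, $(q^n-1)/\gcd(2,q-1)$ in the symplectic case, and $q^{n-1}\pm q^{n/2-1}$ in the orthogonal case (where $p=2$).

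{\it Step 5: conclusion.} The group $\bar S$ contains a $p'$-element $\bar u$ with $\rank(\bar u-1)=2$, taken from $SL_2$, $SU_2$, $Sp_2$ or $\Omega_2^-$. A $p'$-element of $N$ lying over it satisfies \eqref{lower} with $s=2$. On the other hand $f(g)\leq\PP(gxA=xA)$ for every $g$, since $H$ preserves $A$. Comparison with Proposition \ref{fixed} shows that $k'=k$, which is part 2. It also shows that $\beta$ can only be attained at support $1$ or $2$, and gives part 3 in the second case.

Suppose that $\beta$ is attained at an element of support $1$, with normalization $u$. If a conjugate $u'$ of $u$ preserves $W_1,W_2$ and acts trivially on $W$, then $u'-1$ has image in $W_1$ or kernel containing $W_2$. By Lemma \ref{witt} the proportion of such conjugates is at most $q^{d-n+O(1)}$, which is less than $\beta$. So some conjugate coming from $H$ acts nontrivially on $W$, and \eqref{lower} applies to it with $s=1$. Together with Proposition \ref{fixed} this proves part 3. \end{proof}

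We can now state the main theorem of this section. It is more precise than Theorem \ref{main1}, in that it places the transition within $O(1/k)$ of $n/(ek)$.

\begin{theorem} \label{main2} Let $H$ and $k$ be as in Proposition \ref{structure}, with $\epsilon$ a sufficiently small universal constant. Then $t=n/(ek)+O(1)$, and the following hold.
\begin{enumerate}
\item If $r$ is real and $rk=n/e+c$ with $0\leq c\leq n$, then $\Lambda(r)=O(q^{-2c})$. Thus $\tv(r)=O(q^{-c})$ if $r$ is an integer.
\item If $r\geq0$ is an integer and $rk=n/e-c$ with $c\geq0$, then $\tv(r)\geq1-q^{O(1)-c/10}$.
\end{enumerate} \end{theorem}

\begin{proof} The first assertion follows from $t=(n^2/e+O(n))/(kn+O(k^2))$. Since $H$ preserves $A$, the bounds of Proposition \ref{fixed} apply to $f$.

For part 1, split $\Lambda(r)$ according to the support $s$ and use Lemma \ref{count}. As $r\leq2n$, the terms with $s\leq n/100$ contribute
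\[ O\Big(\sum_{s\geq1}q^{-2cs-s(s-1)/2}\Big)=O(q^{-2c}). \]
For the remaining terms $f(g)^{2r}\leq q^{-2c}q^{-2ns/e+28kn}$. So the three ranges $n/100<s<n/2$, $n/2\leq s\leq0.6n$ and $s>0.6n$ together contribute at most
\[ q^{-2c+28kn}\Big(\sum_{s>n/100}4q^{-s(s-1)/2}+|S|\,q^{-n^2/e-n^2/100}+|S|\,q^{-1.2n^2/e}\Big). \]
Since $|S|\leq q^{n^2/e+n}$ and $k\leq2\epsilon n$, this is at most $q^{-2c}$.

For part 2, let $s\in\{1,2\}$ be the support of the element $u$ in part 3 of Proposition \ref{structure}. Then $s(g_2)\leq2s$. As $r\leq n$, Proposition \ref{fixed} and part 3 of Lemma \ref{count} give
\begin{align*}
\beta^{-2r}\,\EE f(g_2)^r&\leq\left(1+O(nq^{-n/5})\right)\sum_{l=0}^{2s}\PP\left(s(g_2)=2s-l\right)q^{rkl}\\
&\leq\left(1+O(nq^{-n/5})\right)\left(1+q^{O(1)-c}\right).
\end{align*}
In the same way $\beta^{-2r}\,\PP(g_2=1)\leq q^{O(1)-2sc}$. Since $c\leq n$, we have $nq^{-n/5}\leq q^{-c/10}$. The result follows from part 3 of Lemma \ref{reduce}. \end{proof}

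\section{Simple groups of Lie type} \label{lie}

This section proves Theorem \ref{main1} and gives examples. For bounded $t$ we need three more known results, valid for all finite simple groups $G$ of Lie type.

\begin{itemize}
\item[(D)] (\cite{Gl}) For nontrivial irreducible $\chi$ and $g\neq1$, the ratio $|\chi(g)|/\chi(1)$ is at most a universal constant less than $1$. Since the trivial character occurs once in $\Ind_H^G(1)$, there is a universal $\beta_0<1$ with $\beta\leq\beta_0$ for all proper $H$.
\item[(E)] (\cite{LT}) There is a universal $\delta\in(0,1)$ such that for all irreducible $\chi$ and all $g$, one has $|\chi(g)|\leq\chi(1)^{1-\delta\log|g^G|/\log|G|}$.
\item[(F)] (\cite{LS2}) The sums $\sum_{\chi}\chi(1)^{-2}$ over irreducible characters and $\sum_C|C|^{-1}$ over conjugacy classes are $O(1)$.
\end{itemize}

\begin{prop} \label{rough} There is a universal $a_0$ such that $\Lambda(a_0t)\leq1$ for every proper subgroup $H$ of $G$. \end{prop}

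\begin{proof} The multiplicity of $\chi$ in $\Ind_H^G(1)$ is at most $\chi(1)$. So by (F), the constituents of degree at most $[G:H]^{1/8}$ contribute $O([G:H]^{-1/2})$ to $f(g)$. By (E) the others contribute at most $|g^G|^{-\delta/(8t)}$. Since $|g^G|^{1/t}\leq[G:H]$, it follows that $f(g)=O(|g^G|^{-\delta/(8t)})$.

By (D), for $g\neq1$ a bounded power of $f(g)$ absorbs the implied constant. Hence $f(g)^{a_1t}\leq|g^G|^{-2}$ for a universal $a_1$, and (F) gives $\Lambda(a_1t/2)=O(1)$. Now use \eqref{decay}, (D) and $t\geq1$. \end{proof}

\begin{proof}[Proof of Theorem \ref{main1}] Let $t_0$ be a large universal constant. If $t\leq t_0$, then Proposition \ref{rough}, \eqref{decay} and part 1 of Lemma \ref{reduce} give
\[ \tfrac12\beta^r\leq\tv(r)\leq\beta^{r-a_0t_0}. \]
Since $\beta\leq\beta_0$, this implies part 1 for large $a$. Part 2 is trivial once $a\geq t_0$.

Now let $t>t_0$. By (A) the rank of $G$ is at least $\delta t_0$, so $G$ is a classical group with $n$ large. Also $[G:H]\leq q^{n^2/t_0}$, so Theorem \ref{main2} applies. Taking $c$ to be a large constant in its first part gives $r_0=t+O(1)$ with $\Lambda(r_0)\leq1$. By \eqref{decay},
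\begin{equation} \label{final} \Lambda(r)\leq\beta^{2(r-r_0)}\qquad(r\geq r_0). \end{equation}
This proves the upper bound in part 1, which is trivial for $r<r_0$.

By part 3 of Lemma \ref{count} and part 3 of Proposition \ref{structure},
\[ \PP(g_4=1)\leq q^{O(1)-4sn/e}\leq\beta^{4t-O(1)}. \]
So part 2 of Lemma \ref{reduce} and \eqref{final} give $\tv(r)\geq\beta^{r-t+O(1)}$ for $r\geq r_0$. As $\tv$ is nonincreasing, this extends to all $r\geq t$.

For part 2 we may assume that $r\leq t-a$. Then $c=n/e-rk=k(t-r+O(1))$ is nonnegative. Theorem \ref{main2} gives $1-\tv(r)\leq q^{-k(t-r-a)/10}$ for large $a$. Since $\beta\geq q^{-3k}$, the proof is complete. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item The proof shows that \eqref{final} holds for every $G$ and $H$ in Theorem \ref{main1}, with $r_0=t+O(1)$. Since $|J^r(\rho)/\pi(\rho)-1|\leq\Lambda(r/2)$, the least tensor power of $\Ind_H^G(1)$ containing every irreducible lies between $t-O(1)$ and $2t+O(1)$.
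\item The chance that $r$ random cosets of $H$ have a nontrivial common stabilizer is also at most $\Lambda(r/2)$. So every nontrivial transitive action of $G$ has a base of size at most $2t+O(1)$. For primitive groups a bound of this form is due to Halasi, Liebeck and Mar\'oti \cite{HLM}.
\end{enumerate}

{\bf Example 1: Action on $k$-spaces}

Let $G=PSL(n,q)$ and let $H$ be the stabilizer of a $k$-dimensional subspace, with $k=o(n)$. In the proof of Proposition \ref{structure} one has $d=j=k$, so the two uses of the letter $k$ agree. Here $\beta\sim q^{-k}$, and \eqref{old} needs about $n^2/(2k)$ steps. By Theorem \ref{main2} the correct number is $n/k$.

{\bf Example 2: $GL(n-1,2)\subset GL(n,2)$}

This is the case $q=2$ of the nonmaximal example in \cite{F1}. Now $d=1$, $j=0$ and $k=2$, and $A$ is spanned by a vector and a covector. Since $\beta\sim1/4$, the bound \eqref{old} needs about $n^2/4$ steps. The cutoff is at $n/2+O(1)$.

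{\bf Example 3: Orthogonal subgroups of $Sp(n,2)$}

The subgroups $O^{\pm}(n,2)$ and $\Omega^{\pm}(n,2)$ are irreducible on $V$, but fix a second vector of $M$, and $k=1$ for both. So both have a cutoff at $n/2+O(1)$. Only the first contains transvections. Hence $\beta\sim1/2$ for the first and $\beta\sim1/4$ for the second, and both values of $s$ in Proposition \ref{structure} occur.

\begin{thebibliography}{HLM}

\bibitem[A]{A} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem[E]{E} D. M. Evans, The small index property for infinite dimensional classical groups, {\it J. Algebra} {\bf 136} (1991), 248--264.

\bibitem[FM]{FM} D. Frohardt and K. Magaard, Grassmannian fixed point ratios, {\it Geom. Dedicata} {\bf 82} (2000), 21--104.

\bibitem[F1]{F1} J. Fulman, Card shuffling and the decomposition of tensor products, {\it Pacific J. Math.} {\bf 217} (2004), 247--262.

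\bibitem[F2]{F2} J. Fulman, Convergence rates of random walk on irreducible representations of finite groups, {\it J. Theoret. Probab.} {\bf 21} (2008), 193--211.

\bibitem[FLT]{FLT} J. Fulman, M. Larsen and P. H. Tiep, Tensor product Markov chains and Weil representations, arXiv:2407.12713.

\bibitem[Gl]{Gl} D. Gluck, Sharper character value estimates for groups of Lie type, {\it J. Algebra} {\bf 174} (1995), 229--266.

\bibitem[GK]{GK} R. M. Guralnick and W. M. Kantor, Probabilistic generation of finite simple groups, {\it J. Algebra} {\bf 234} (2000), 743--792.

\bibitem[HLM]{HLM} Z. Halasi, M. W. Liebeck and A. Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, {\it J. Algebra} {\bf 521} (2019), 16--43.

\bibitem[JP]{JP} W. Jones and B. Parshall, On the 1-cohomology of finite groups of Lie type, in {\it Proceedings of the Conference on Finite Groups (Park City, 1975)}, Academic Press, 1976, 313--328.

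\bibitem[KL]{KL} P. Kleidman and M. W. Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.

\bibitem[LaS]{LaS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\it J. Algebra} {\bf 32} (1974), 418--443.

\bibitem[LT]{LT} M. Larsen and P. H. Tiep, Uniform character bounds for finite classical groups, {\it Ann. of Math.} {\bf 200} (2024), 1--70.

\bibitem[L]{L} M. W. Liebeck, On the orders of maximal subgroups of the finite classical groups, {\it Proc. London Math. Soc.} {\bf 50} (1985), 426--446.

\bibitem[LS1]{LS1} M. W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, {\it J. Amer. Math. Soc.} {\bf 12} (1999), 497--520.

\bibitem[LS2]{LS2} M. W. Liebeck and A. Shalev, Character degrees and random walks in finite groups of Lie type, {\it Proc. London Math. Soc.} {\bf 90} (2005), 61--86.

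\bibitem[Sc]{Sc} L. L. Scott, Matrices and cohomology, {\it Ann. of Math.} {\bf 105} (1977), 473--492.

\bibitem[W]{W} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, {\it J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

\end{thebibliography}

\end{document}
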